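\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\dt}{\Delta t}

\begin{document}

\title[IMEX schemes of arbitrary order]{On IMEX schemes of arbitrary order with a uniform multiplier for parabolic type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Shen found a uniform multiplier for their shifted implicit-explicit (IMEX) schemes of orders two to four. It gives error estimates when the relative Lipschitz constant $\sqrt\gamma$ of the explicit term lies below a threshold that can be tuned towards one. We prove such a result for every order $k$. Replacing their Taylor extrapolation by an iterated linear extrapolation with parameter $\theta$, we obtain $k$-step schemes of order $k$ whose exact threshold is $2\big(\frac{2\theta}{2\theta+1}\big)^{k-1}-1$. Thus every $\gamma<1$ can be treated at every order. We also determine the price in accuracy: among all $k$-step IMEX schemes of order $k$ with threshold at least $\eta$, the least error constant is asymptotic to $k^k4^{1-k}(1-\eta)^{1-k}$ as $\eta\to1$. For the original schemes, we prove that the uniform multiplier works at order five and at no higher order.
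\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the time discretization of
\begin{equation}\label{pde}
u_t+\cL u+\cG[u]=f(t),\quad 0<t<T,\qquad u(0)=u^0,
\end{equation}
where $\cL$ is self-adjoint and positive definite and $\cG$ is nonlinear. The operator $\cG$ may be as stiff as $\cL$. Its size relative to $\cL$ is the constant $\sqrt\gamma$ in \eqref{lip} below. The natural range is $\gamma<1$, as the example $\cG=-\sqrt\gamma\,\cL$ shows.

An IMEX multistep scheme is implicit in $\cL$ and explicit in $\cG$. Akrivis, Crouzeix and Makridakis \cite{ACM} showed that its stability is governed by a sharp threshold for $\sqrt\gamma$. For the IMEX backward difference formulae (BDF) of order $k\le6$, this threshold is only $1/(2^k-1)$. Second-order schemes with thresholds close to one were given in \cite{AK}, and schemes of order up to five with large regions of unconditional stability in \cite{RSSZ}.

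Huang and Shen \cite{HS} derived schemes from Taylor expansions at $t^{n+\beta}$. They proved that for $k=2,3,4$ the extrapolation formula of the scheme is itself a multiplier, in the spirit of Nevanlinna and Odeh \cite{NO}. From this they obtained error estimates under the respective conditions
\begin{equation}\label{HScond}
\sqrt\gamma<\frac{\beta-1}{\beta},\qquad \sqrt\gamma<\frac{\beta-1}{\beta+1},\qquad \sqrt\gamma<\frac{\beta-1}{\beta+3}\quad(\beta\ge2).
\end{equation}
They checked the fifth-order case numerically for $6.5\le\beta\le100$, and observed a numerical obstruction at order six. More recently, Liao, Quan, Tang and Zhou \cite{LQTZ} developed an energy method that needs no multiplier. They applied it to existing schemes of order up to five, including those of \cite{HS}, and to a simplified variant of the schemes of \cite{RSSZ} up to order nine. Multipliers for particular schemes of orders seven and eight appear in \cite{ACY,QWWX}. To our knowledge, it has not been shown that the threshold can approach one at every order, and the accuracy that this must cost has not been determined.

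Our results are the following.
\begin{itemize}
\item For every $k\ge2$ we give a one-parameter family of $k$-step schemes of order $k$ with a uniform multiplier. The multiplier works on the whole range of parameters for which the threshold is positive, and it yields the exact threshold in closed form (Theorem \ref{T1}). Convergence of order $k$ follows for every $\gamma<1$ (Theorem \ref{T3} and Corollary \ref{C1}).
\item We prove an explicit lower bound for the error constant of any $k$-step IMEX scheme of order $k$ in terms of its threshold. The bound is asymptotically attained as the threshold tends to one (Theorem \ref{T4}).
\item For the schemes of \cite{HS}, the error estimate holds under the optimal condition on $\gamma$ for all $k\le5$ and $\beta\ge1$, and the uniform multiplier works for $k=5$ and all $\beta\ge5$. For $k\ge6$ their threshold is less than $1/(k-1)$ for every $\beta\ge1$, so a change of scheme is necessary (Theorem \ref{T5}).
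\end{itemize}

The idea of letting one multiple root of a characteristic polynomial approach $1$ comes from \cite{RSSZ}, where it is applied to the implicit part; see also \cite{JN}. We apply it to the explicit part, which is the multiplier of \cite{HS}. After a M\"obius change of variable, both multiplier inequalities then reduce to bounds for polynomials with positive coefficients, and no computation order by order is needed.

Section 2 introduces the setting and the schemes, and Section 3 proves the multiplier theorem. Sections 4 and 5 treat linear stability and the nonlinear error estimate. Section 6 is devoted to the optimal error constant, and Section 7 to the schemes of \cite{HS}. Section 8 contains concluding remarks.

\section{A class of IMEX schemes of arbitrary order}
\subsection{The abstract setting}
We use the setting of \cite{HS}. Let $V\subset H\subset V'$ be real Hilbert spaces with dense continuous embeddings, and let $\cL:V\to V'$ be self-adjoint and positive definite. The norms of $H$, $V$ and $V'$ are $|v|$, $\|v\|=|\cL^{1/2}v|$ and $\|v\|_\star=|\cL^{-1/2}v|$. We assume that, for some $\gamma,\mu\ge0$,
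\begin{equation}\label{lip}
\|\cG[v]-\cG[\tilde v]\|_\star^2\le\gamma\|v-\tilde v\|^2+\mu|v-\tilde v|^2,\qquad v,\tilde v\in\mathcal B_{u(t)},\quad 0\le t\le T,
\end{equation}
where $\mathcal B_{u(t)}=\{v\in V:\|v-u(t)\|\le1\}$.

\subsection{Construction of the schemes}
Let $t^n=n\dt$ and $\nabla\phi^n=\phi^n-\phi^{n-1}$. We write difference formulae as polynomials in $\nabla$, with symbol $s$. The Taylor polynomial of degree $j$ of a function $F$ at $0$ is denoted by $[F]_j$, and
\[
\ell(s)=-\log(1-s),\qquad (b)_j=b(b+1)\cdots(b+j-1).
\]
On polynomials in $t$, we have $\ell(\nabla)=\dt\,\partial_t$, and $(1-\nabla)^{-\beta}$ is the shift by $\beta\dt$.

Let $k\ge2$. A \emph{$k$-step scheme of order $k$} is given by a real polynomial $C$ of degree at most $k-1$ with $C(0)=1$ and a real number $\kappa\ne0$, through
\begin{equation}\label{ABC}
B(s)=(1-s)C(s)+\kappa s^k,\qquad A(s)=[(1-s)\ell(s)C(s)]_k=:sQ(s).
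\end{equation}
These are exactly the solutions of degree at most $k$ of the order conditions $A=\ell B+O(s^{k+1})$ and $B=(1-s)C+O(s^k)$, with $B(0)=1$ and $B(1)\ne0$. Note that $Q(0)=1$ and $B(1)=\kappa$. We call $\kappa$ the \emph{error constant}. It is the coefficient of the splitting error $\kappa\nabla^k$, that is, the difference between the classical error constants of the implicit and the explicit method.

A scheme can be used in the one-leg form of \cite{HS}, with a fixed $\beta\ge1$,
\begin{equation}\label{I}
\frac{A(\nabla)\phi^{n+1}}{\dt}+\cL B(\nabla)\phi^{n+1}+\cG[C(\nabla)\phi^n]=f(t^{n+\beta}),\qquad n\ge k-1,
\end{equation}
or in the linear multistep form of \cite{ACM,LQTZ},
\begin{equation}\label{II}
\frac{A(\nabla)\phi^{n+1}}{\dt}+\cL B(\nabla)\phi^{n+1}+C(\nabla)\cG[\phi^n]=B(\nabla)f(t^{n+1}),\qquad n\ge k-1.
\end{equation}
We treat both. The schemes of \cite{HS}, which we call the \emph{Taylor schemes}, correspond to
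\begin{equation}\label{taylor}
C=[(1-s)^{-\beta}]_{k-1},\qquad \kappa=\frac{(\beta)_{k-1}}{(k-1)!}.
\end{equation}
For them $B=[(1-s)^{1-\beta}]_{k-1}$ and $A=[\ell(s)(1-s)^{1-\beta}]_k$. We propose the \emph{iterated schemes}
\begin{equation}\label{iter}
C=(1+\theta s)^{k-1},\qquad\kappa=\theta^{k-1},\qquad\theta>0,
\end{equation}
in which the linear extrapolation $1+\theta\nabla$ is applied $k-1$ times. For $k=2$ and $\theta=\beta$ the two families coincide. For $k=3$, \eqref{iter} gives
\[
A=s+(2\theta-\tfrac12)s^2+(\theta^2-\theta-\tfrac16)s^3,\qquad B=1+(2\theta-1)s+(\theta^2-2\theta)s^2 .
\]

\subsection{The stability threshold}
On the sequence $\zeta^n$, the operator $\nabla$ acts as multiplication by $s=1-1/\zeta$. The set $1\le|\zeta|\le\infty$ corresponds to the closed disk
\[
\D=\{s\in\mathbb C:|1-s|\le1\}.
\]
For $s\in\D\setminus\{0\}$ we have $\Re(1/s)\ge\frac12$, with equality on $\partial\D$.

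We call a scheme \emph{admissible} if $Q$ and all the polynomials $B+xA$, $x\ge0$, have no zero in $\D$. This is strong $A(0)$-stability of the implicit part. It implies $A(1)>0$ and $B(1)>0$, so each step of \eqref{I} or \eqref{II} is a uniquely solvable linear problem. The \emph{threshold} of a scheme is
\begin{equation}\label{thr}
\eta^*=\inf\Big\{\frac{|B(s)+xA(s)|}{|(1-s)C(s)|}:\ x\ge0,\ s\in\D,\ (1-s)C(s)\neq0\Big\}.
\end{equation}
For admissible schemes it is the reciprocal of the stability constant of \cite{ACM}. As in that paper, it cannot be exceeded.

\begin{prop}\label{P1}
Let $\sqrt\gamma>\eta^*$. There are a linear problem satisfying \eqref{lip}, with $f=0$ and $\mu=0$, a number $q>1$, and time steps $\dt_j\to0$, for each of which \eqref{I} and \eqref{II} have a nonzero solution with $|\phi^n|=q^n|\phi^0|$.
\end{prop}
\begin{proof}
By continuity there are $x>0$, a point $s$ with $0<|1-s|<1$, and $\delta\in\mathbb C$ with $|\delta|<\sqrt\gamma$, such that $xA(s)+B(s)+\delta(1-s)C(s)=0$. Regard $H=\ell^2(\mathbb N;\mathbb C)$, with unit vectors $\mathbf e_j$, as a real Hilbert space. Take $\cL\mathbf e_j=j\mathbf e_j$, $\cG=\delta\cL$ and $\dt_j=1/(xj)$. Then $\phi^n=(1-s)^{-n}\mathbf e_j$ is a solution.
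\end{proof}

\section{Multipliers for the new schemes}
\subsection{A definition and a key lemma}
We say that $C$ is a \emph{uniform multiplier with constant $\eta>0$} if $C$ has no zero in $\D$ and
\begin{equation}\label{mult}
\Re\frac AC>0\quad\text{on }\D\setminus\{0\},\qquad \Re\frac BC\ge\eta\quad\text{on }\D .
\end{equation}
These are the positivity conditions of \cite[Theorem 1]{HS}. In the notation of that paper, $A/C=\tilde A(\zeta)/(\zeta\tilde C(\zeta))$ and $B/C-\eta=\tilde D(\zeta)/\tilde C(\zeta)$.

\begin{lemma}\label{L1}
Suppose that $C$ has no zero in $\D$ and that \eqref{mult} holds on $\partial\D\setminus\{0\}$ with some $\eta>0$. Then $C$ is a uniform multiplier with constant $\eta$, the scheme is admissible, and $\eta^*\ge\eta$.
\end{lemma}
\begin{proof}
The minimum principle for harmonic functions gives \eqref{mult}. Hence $Q$ has no zero in $\D$, and for $x\ge0$ and $s\in\D$,
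\[
|B+xA|\ge|C|\,\Re\frac{B+xA}{C}\ge\eta|C|\ge\eta|(1-s)C|.\qedhere
\]
\end{proof}

\subsection{A uniform multiplier for every order}
\begin{theorem}\label{T1}
Let $k\ge2$ and $\theta>0$, and put
\begin{equation}\label{eta}
\eta_k(\theta)=2\Big(\frac{2\theta}{2\theta+1}\Big)^{k-1}-1 .
\end{equation}
If $\eta_k(\theta)>0$, then $C=(1+\theta s)^{k-1}$ is a uniform multiplier with constant $\eta_k(\theta)$ for the iterated scheme. The scheme is admissible, and
\[
\eta^*=\eta_k(\theta)>1-\frac{k-1}{\theta}.
\]
If $\eta_k(\theta)\le0$, the scheme is not admissible and $\eta^*=0$.
\end{theorem}
\begin{proof}
The only zero of $C$ is $-1/\theta\notin\D$. Put
\[
m=k-1,\qquad r=\frac{\theta s}{1+\theta s},\qquad\rho=\frac{2\theta}{2\theta+1}.
\]
On $\D\setminus\{0\}$ we have $\Re(1/r)=1+\theta^{-1}\Re(1/s)\ge1/\rho$. Thus $|r|\le\rho$ on $\D$, and $r=\rho$ at $s=2$.

\textbf{Step 1: the quotient $B/C$.} Since $s(1-r)=r/\theta$,
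\[
\frac BC=1-s(1-r^m)=1-\frac1\theta\sum_{j=1}^mr^j .
\]
Using $\rho/\theta=2(1-\rho)$, we obtain on $\D$
\begin{equation}\label{BC}
\Big|\frac BC-1\Big|\le\frac1\theta\sum_{j=1}^m\rho^j=2(1-\rho^m)=1-\eta_k(\theta),\qquad \frac{B(2)}{C(2)}=\eta_k(\theta).
\end{equation}
In particular $\Re(B/C)\ge\eta_k(\theta)>1-m/\theta$. If $\eta_k(\theta)\le0$, then $B(1)>0\ge B(2)$. So $B$ vanishes somewhere in $(1,2]$, which proves the last assertion. From now on let $\eta_k(\theta)>0$, that is, $\rho^{-m}<2$.

\textbf{Step 2: a formula for $A/C$.} We have
\begin{equation}\label{series}
\frac{(1-s)\ell(s)}{s}=1-\sum_{n\ge1}\frac{s^n}{n(n+1)}=1-\int_0^1(1-\tau)\frac{s}{1-\tau s}\,d\tau .
\end{equation}
Because $(1+\theta s)-(\theta+\tau)s=1-\tau s$,
\[
s\,\frac{(1+\theta s)^m-(\theta+\tau)^ms^m}{1-\tau s}=\sum_{j=1}^m(\theta+\tau)^{j-1}s^j(1+\theta s)^{m-j}.
\]
This is a polynomial of degree at most $m$ that differs from $sC/(1-\tau s)$ by $O(s^{m+1})$. It therefore equals $[sC/(1-\tau s)]_m$. Multiplying \eqref{series} by $C$, truncating at degree $m$ and dividing by $C$, we find
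\begin{equation}\label{AC}
\frac AC=s\big(1-W(r)\big),\qquad W(r)=\sum_{j=1}^mw_jr^j,\qquad w_j=\theta^{-j}\int_0^1(1-\tau)(\theta+\tau)^{j-1}d\tau .
\end{equation}

\textbf{Step 3: reduction to the point $s=2$.} Let $s\in\partial\D\setminus\{0\}$. Then $\Re(1/\bar s)=\frac12$ and $1/\bar s=1-1/s=1+\theta-\theta/r$. Since $\theta w_1=\frac12$,
\[
\frac{W(r)}{\bar s}=-\frac12+\sum_{j=1}^m\nu_jr^j,
\]
where $\nu_m=(1+\theta)w_m>0$ and, for $j<m$,
\[
\nu_j=(1+\theta)w_j-\theta w_{j+1}=\theta^{-j}\int_0^1(1-\tau)^2(\theta+\tau)^{j-1}d\tau>0 .
\]
Therefore
\[
\frac1{|s|^2}\Re\frac AC=\Re\frac{1-W(r)}{\bar s}=1-\Re\sum_{j=1}^m\nu_jr^j\ge1-\sum_{j=1}^m\nu_j\rho^j=\frac{1-W(\rho)}2 .
\]
The last equality is the case $s=2$ of the preceding ones.

\textbf{Step 4: $W(\rho)<1$.} For $0\le\tau\le1$,
\[
\frac{\rho(\theta+\tau)}{\theta}\le\frac{2\theta+2}{2\theta+1}\le\frac1\rho .
\]
Together with $\rho/\theta=2(1-\rho)$, this gives $w_j\rho^j\le(1-\rho)\rho^{1-j}$. Summing over $j$, we get $W(\rho)\le\rho(\rho^{-m}-1)<1$.

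Lemma \ref{L1} now applies and gives $\eta^*\ge\eta_k(\theta)$. The reverse inequality follows from \eqref{BC} by taking $x=0$ and $s=2$ in \eqref{thr}.
\end{proof}

\begin{rem}
If $\eta_k(\theta)>0$, then \eqref{mult} and \eqref{BC} give $|\arg(A/B)|\le\frac\pi2+\arcsin(1-\eta_k(\theta))$ on $\D\setminus\{0\}$. So the implicit part is $A(\alpha)$-stable with $\alpha=\arccos(1-\eta_k(\theta))$, which tends to $\pi/2$ as $\theta\to\infty$. For purely implicit methods, the existence of such families of every order is classical \cite{GS}.
\end{rem}

\section{Stability for linear parabolic type equations}
In this section and the next we use the spectral and Fourier technique of \cite{ACM}, where the form \eqref{II} is analyzed. We give the details in order to cover the form \eqref{I} as well. Put $(C_1,C_2)=(1,C)$ for \eqref{I} and $(C_1,C_2)=(C,1)$ for \eqref{II}. In both cases the explicit term is $C_1(\nabla)\cG[C_2(\nabla)\phi^n]$. For sequences we write
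\[
\|e\|_N^2=\dt\sum_{n=0}^N\|e^n\|^2,\qquad\|g\|_{\star,N}^2=\dt\sum_{n=0}^N\|g^n\|_\star^2 .
\]

\begin{theorem}\label{T2}
Let the scheme be admissible. Then $\eta^*>0$. Suppose that $e^n\in V$, $g^n,d^n\in V'$ and $h^n\in H$ vanish for $n<0$ and satisfy
\begin{equation}\label{lin}
A(\nabla)e^n+\dt\,\cL B(\nabla)e^n=\dt\big(C_1(\nabla)g^n+d^n\big)+h^n,\qquad0\le n\le N.
\end{equation}
Put $S_N=\|d\|_{\star,N}+\sum_{n=0}^N|h^n|$. Then, with $M$ depending only on the scheme,
\begin{align}
\|C_2(\nabla)e\|_N&\le\frac1{\eta^*}\|g\|_{\star,N}+MS_N,\label{lin1}\\
|e^N|+\|e\|_N&\le M\big(\|g\|_{\star,N}+S_N\big).\label{lin2}
\end{align}
\end{theorem}
\begin{proof}
We first show that, for some $c_0>0$,
\begin{equation}\label{res}
|A(s)+yB(s)|\ge c_0(|s|+y),\qquad s\in\D,\ y\ge0 .
\end{equation}
We have $A+yB=s+y+O(|s|(|s|+y))$, and $|s+y|\ge(|s|+y)/\sqrt2$ because $\Re s\ge0$. This proves \eqref{res} for $|s|\le\varepsilon$, with $\varepsilon$ small. On the compact set where $s\in\D$, $|s|\ge\varepsilon$ and $y\in[0,\infty]$, the function $(A+yB)/(1+y)$ is continuous and has no zero. Hence \eqref{res} holds. It implies $|B+xA|\ge c_0$, so $\eta^*>0$.

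For $y>0$, put $s=1-\xi$ and expand $1/(A+yB)=\sum_{n\ge0}\omega_n\xi^n$, with $\omega_n=0$ for $n<0$. We claim that, uniformly in $y$,
\begin{equation}\label{ker}
y\sum_n\omega_n^2\le M,\qquad\sup_n|\omega_n|\le M .
\end{equation}
The first bound follows from Parseval's identity and \eqref{res}, since $|1-e^{i\vartheta}|\ge2|\vartheta|/\pi$ for $|\vartheta|\le\pi$. For the second, let $z_n=Q(\nabla)\omega_n$. Then $0<z_0\le1$, and $z_n-z_{n-1}=-yB(\nabla)\omega_n$ for $n\ge1$. Hence
\[
z_n^2\le1+2\sum_{j=1}^n|z_j|\,|z_j-z_{j-1}|\le1+My\sum_j\omega_j^2\le M .
\]
As $Q$ has no zero in $\D$, the Taylor coefficients of $1/Q(1-\xi)$ are absolutely summable. So $\omega_n$ is bounded as well.

By the spectral theorem we may regard $H$ as an $L^2$ space on which $\cL$ is multiplication by a positive function $\lambda$. We argue pointwise with $y=\lambda\dt$ and then integrate. Set $g^n,d^n,h^n$ to zero for $n>N$ and continue $e^n$ by \eqref{lin}. Then $e$ is the convolution of $\omega$ with the right-hand side, and we may treat each source separately.

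The part of $e$ due to $g$ has a generating function that satisfies, on $|\xi|=1$,
\[
\lambda|C_2\hat e|=\frac{|(1-s)C|}{|B+A/y|}\,|\hat g|\le\frac{|\hat g|}{\eta^*},\qquad\lambda|\hat e|\le M|\hat g| .
\]
Parseval's identity gives $\|C_2(\nabla)e\|_N\le\|g\|_{\star,N}/\eta^*$ and $\|e\|_N\le M\|g\|_{\star,N}$. By the Cauchy--Schwarz inequality and \eqref{ker}, we have pointwise $|e^N|^2\le M\dt\sum_n|g^n|^2/\lambda$, whence $|e^N|\le M\|g\|_{\star,N}$. In the same way, the part due to $d$ satisfies $|e^N|+\|e\|_N\le M\|d\|_{\star,N}$. The part due to a single $h^j$ is $\omega_{n-j}h^j$, and \eqref{ker} gives $|e^N|+\|e\|_N\le M|h^j|$. Adding the parts proves \eqref{lin1} and \eqref{lin2}.
\end{proof}

\section{Error analysis for nonlinear parabolic type equations}
\subsection{Truncation errors}
We assume that $u\in C^k([0,T];V)\cap C^{k+1}([0,T];V')$. For the form \eqref{II} we also assume that $\cG[u(\cdot)]\in C^k([0,T];V')$, and we put $\beta=1$. We extend $u$ to $t<0$ by its Taylor polynomial of degree $k$. From now on $M$ may depend on the scheme and the problem, but not on $\dt$ or the time index.

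The numerical solution will be compared with
\[
v^n=u(t^n)\ \text{ for \eqref{II}},\qquad v^n=R(\nabla)u(t^n)\ \text{ for \eqref{I}},\qquad R=\Big[\frac{(1-s)^{-\beta}}{C(s)}\Big]_{k-1}.
\]
For the Taylor schemes $R=1$, so $v^n=u(t^n)$ in both forms. For other schemes, $R$ expresses Dahlquist's correspondence between one-leg and multistep methods \cite{D}.

Let $E^{n+1}$ be the left-hand side minus the right-hand side of the scheme, evaluated at $v$. Then
\begin{equation}\label{trunc}
\|E^{n+1}\|_\star\le M\dt^k\qquad\text{for }n\ge k-1,\ t^{n+\beta}\le T .
\end{equation}
Indeed, for \eqref{II}, equation \eqref{pde} gives
\[
E^{n+1}=\dt^{-1}A(\nabla)u(t^{n+1})-B(\nabla)u_t(t^{n+1})-\kappa\nabla^k\cG[u(t^{n+1})],
\]
and we use $A=\ell B+O(s^{k+1})$ and Taylor's formula. For \eqref{I}, we have $AR=\ell(s)(1-s)^{1-\beta}+O(s^{k+1})$, $BR=(1-s)^{1-\beta}+O(s^k)$ and $CR=(1-s)^{-\beta}+O(s^k)$. Taylor's formula then gives
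\begin{multline}\label{cons}
\|\dt^{-1}A(\nabla)v^{n+1}-u_t(t^{n+\beta})\|_\star+\|B(\nabla)v^{n+1}-u(t^{n+\beta})\|\\
+\|C(\nabla)v^n-u(t^{n+\beta})\|\le M\dt^k,
\end{multline}
and \eqref{trunc} follows from \eqref{lip} for small $\dt$.

\subsection{Error estimate}
\begin{theorem}\label{T3}
Consider an admissible scheme in the form \eqref{I} or \eqref{II}. Assume \eqref{lip}, the regularity above, and
\begin{equation}\label{cond}
\sqrt\gamma<\eta^* .
\end{equation}
Let $e^n=\phi^n-v^n$, and suppose that $\|e^j\|=O(\dt^k)$ for $0\le j\le k-1$. Then, for $\dt$ sufficiently small,
\begin{equation}\label{err}
|e^N|^2+\dt\sum_{n=0}^N\|e^n\|^2\le M\dt^{2k}\qquad\text{whenever }t^{N-1+\beta}\le T .
\end{equation}
\end{theorem}
\begin{proof}
Let $n_0=k-1$ for \eqref{I} and $n_0=0$ for \eqref{II}. Put $e^n=0$ for $n<0$, $g^n=0$ for $n\le n_0$, and
\[
g^{n+1}=\cG[C_2(\nabla)v^n]-\cG[C_2(\nabla)\phi^n],\qquad n\ge n_0 .
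\]
For $n\ge k$, \eqref{lin} holds with $d^n=-E^n$ and $h^n=0$. For $0\le n<k$, it holds with $h^n=A(\nabla)e^n$ and $d^n=\cL B(\nabla)e^n-C_1(\nabla)g^n$. By \eqref{trunc}, \eqref{lip} and the assumption on the starting values, $S_N\le M\dt^k$.

We prove \eqref{err} and $\|C_2(\nabla)e^N\|\le\frac12$ by induction on $N$. Both hold for $N<k$. Suppose that $\|C_2(\nabla)e^n\|\le\frac12$ for all $n<N$. For $n_0\le n<N$, the two arguments of $\cG$ in $g^{n+1}$ lie in a common ball. This ball is $\mathcal B_{u(t^{n+\beta})}$ for \eqref{I}, by \eqref{cons}, and $\mathcal B_{u(t^n)}$ for \eqref{II}. Hence
\[
\|g\|_{\star,N}\le\sqrt\gamma\,\|C_2(\nabla)e\|_N+M\Big(\dt\sum_{n<N}|e^n|^2\Big)^{1/2}.
\]
We insert \eqref{lin1} and absorb the term $(\sqrt\gamma/\eta^*)\|g\|_{\star,N}$ by \eqref{cond}. Then \eqref{lin2} gives
\[
|e^N|^2+\|e\|_N^2\le M\dt^{2k}+M\dt\sum_{n<N}|e^n|^2 .
\]
The same inequality holds at all smaller indices. The discrete Gronwall lemma therefore yields \eqref{err}, with a constant independent of $N$. In particular $\|C_2(\nabla)e^N\|\le M\dt^{k-1/2}\le\frac12$ for small $\dt$, which completes the induction.
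\end{proof}

\begin{cor}\label{C1}
Let $k\ge2$ and $0\le\gamma<1$, and choose $\theta$ with $\eta_k(\theta)>\sqrt\gamma$; for instance, $\theta=(k-1)/(1-\sqrt\gamma)$. Under the remaining assumptions of Theorem \ref{T3}, the iterated scheme satisfies
\[
|\phi^n-u(t^n)|\le M\dt^k\ \text{ for \eqref{II}},\qquad |B(\nabla)\phi^{n+1}-u(t^{n+\beta})|\le M\dt^k\ \text{ for \eqref{I}}.
\]
\end{cor}
\begin{proof}
Combine Theorems \ref{T1} and \ref{T3} with \eqref{cons}.
\end{proof}

By Proposition \ref{P1}, the numbers $\eta^*$ in \eqref{cond} and $\eta_k(\theta)$ in Corollary \ref{C1} cannot be increased. For $k=2$ the condition is $\sqrt\gamma<\frac{2\beta-1}{2\beta+1}$. It is weaker than the one in \eqref{HScond}, and at $\beta=1$ it gives the value $1/3$ of \cite{ACM}.

\section{The optimal error constant}
By Theorem \ref{T1}, the iterated scheme with threshold $\eta$ has $\kappa<\big(\frac{k-1}{1-\eta}\big)^{k-1}$. We now show that growth of this order is unavoidable, and we find the best constant.

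\begin{theorem}\label{T4}
Let $k\ge2$ and $0<\eta<1$, and define $\alpha>0$ by $e^{k\alpha}\cosh\alpha=1/\eta$. Every $k$-step scheme of order $k$ with $\eta^*\ge\eta$ satisfies
\begin{equation}\label{low}
\kappa\ge\frac{2(\eta^{-1}-\eta)}{4^k\,e^{\alpha}\sinh^k\alpha}.
\end{equation}
In particular, $\eta^*<1$ for every scheme. The bound is asymptotically attained: the infimum $\kappa_k(\eta)$ of $\kappa$ over all admissible schemes with $\eta^*\ge\eta$ satisfies
\begin{equation}\label{asym}
\lim_{\eta\to1}(1-\eta)^{k-1}\kappa_k(\eta)=\frac{k^k}{4^{k-1}} .
\end{equation}
\end{theorem}

The proof rests on an extremal problem for polynomials. The continued fraction used to solve it is the ladder synthesis of circuit theory \cite{Dar}, and the extremal ladder is an analogue of Cohn's equal-element filter \cite{Cohn}. We write $F^*(w)=F(-w)$. A rational function is called \emph{positive} if it is holomorphic with positive real part in $\Re w>0$.

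\begin{lemma}\label{L2}
Let $\Psi$ be a real polynomial of degree $k$ with leading coefficient $a$. Suppose that $|\Psi(w)|\ge1$ for $\Re w\ge0$ and that $\Psi(1)=e^{k\alpha}\cosh\alpha$ with $\alpha>0$. Then $0<2a\le2^ke^\alpha\sinh^k\alpha$.
\end{lemma}
\begin{proof}
Since $\Psi$ has no zero in $[1,\infty)$, we have $a>0$. The real even polynomial $\Psi\Psi^*-1$ is nonnegative on the imaginary axis. It therefore factors as $\Phi\Phi^*$, where $\Phi$ is real, of degree $k$, with leading coefficient $a$. By the maximum principle, $|\Phi/\Psi|<1$ for $\Re w\ge0$. So the pair $X_0=\Psi+\Phi$, $X_1=\Psi-\Phi$ has the properties
\begin{equation}\label{pair}
X_0X_1^*+X_0^*X_1=2,\qquad X_0/X_1\text{ is positive},
\end{equation}
and $\deg X_0=k>\deg X_1$.

A positive function with a pole at infinity is asymptotic to $g_1w$ for some $g_1>0$. Hence $\deg X_1=k-1$ and $X_0=g_1wX_1+X_2$ with $\deg X_2\le k-1$. Substitution gives $X_1X_2^*+X_1^*X_2=2$. In particular $X_1$ has no imaginary zero. The function $X_2/X_1$ is holomorphic and bounded in $\Re w\ge0$, with real part $|X_1|^{-2}$ on the imaginary axis. It is therefore positive, and so is its reciprocal. Thus $(X_1,X_2)$ again satisfies \eqref{pair}. If $\deg X_1\ge1$, then $\deg X_2<\deg X_1$, since otherwise the leading terms of $X_1X_2^*+X_1^*X_2$ would not cancel.

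Repeating this step, we obtain
\begin{equation}\label{ladder}
X_{j-1}=g_jwX_j+X_{j+1},\qquad g_j>0,\quad1\le j\le k,
\end{equation}
where $X_k$ and $X_{k+1}$ are constants with product $1$. The numbers $x_j=X_j(1)$ have a common sign, which is positive because $x_0+x_1=2\Psi(1)$. Put $q_j=x_{j-1}/x_{j+1}>1$. Then $g_j=(q_j-1)x_{j+1}/x_j$, and
\[
2a=x_k\prod_{j=1}^kg_j=\frac1{x_1}\prod_{j=1}^k(q_j-1),\qquad\prod_{j=1}^kq_j=x_0x_1 .
\]
H\"older's inequality gives $1+\prod(q_j-1)^{1/k}\le\prod q_j^{1/k}$. Consequently
\[
(2a)^{1/k}\le x_0^{1/k}-x_1^{-1/k}.
\]
The right-hand side is concave on the segment $x_0+x_1=2e^{k\alpha}\cosh\alpha$, $x_0,x_1>0$. It is stationary where $x_0^{k-1}=x_1^{k+1}$, that is, at $x_0=e^{(k+1)\alpha}$ and $x_1=e^{(k-1)\alpha}$. Its value there is $2e^{\alpha/k}\sinh\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\textbf{The lower bound.} The map $s=2/(1+w)$ takes $\Re w\ge0$ onto $\D\setminus\{0\}$. The function $\Pi(w)=B(s)/(\kappa s^k)$ is a real polynomial of degree $k$ with leading coefficient $2^{-k}/\kappa$, and $\Pi(1)=1$. Let $K=1/\eta$. Taking $x=0$ in \eqref{thr} gives $|\Pi-1|\le K|\Pi|$ for $\Re w\ge0$. After squaring, this is equivalent to $|\Psi|\ge1$, where
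\[
\Psi=\frac{(K^2-1)\Pi+1}{K}.
\]
Since $\Psi(1)=K$, Lemma \ref{L2} applies with $a=2^{-k}(K-K^{-1})/\kappa$ and gives \eqref{low}. As $\eta\to1$ we have $\alpha\sim(1-\eta)/k$. So the right-hand side of \eqref{low} is asymptotic to $k^k4^{1-k}(1-\eta)^{1-k}$. It tends to infinity, which excludes $\eta^*\ge1$.

\textbf{The upper bound.} Define $X_j$ by \eqref{ladder} with all $g_j=1$ and $X_k=X_{k+1}=1$, and let $\Psi_0=(X_0+X_1)/2$. Backward induction gives \eqref{pair}. Hence $\Psi_0$ has no zero in $\Re w>0$, and $|\Psi_0|^2=1+|X_0-X_1|^2/4\ge1$ on the imaginary axis. Its leading coefficient is $\frac12$. From $X_j(0)=1$ and $X_{j-1}'(0)=1+X_{j+1}'(0)$ we get $\Psi_0(0)=1$ and $\Psi_0'(0)=k/2$.

Fix $\varepsilon>0$. Let $\Psi$ be the real polynomial with all zeros in $\Re w<0$ such that
\[
\Psi\Psi^*=\Psi_0\Psi_0^*-\varepsilon w^2,\qquad\Psi(0)=1 .
\]
Its leading coefficient is still $\frac12$, since $k\ge2$. By the maximum principle for $1/\Psi$, we have $|\Psi|>1$ for $\Re w\ge0$, $w\ne0$. The number $p=\Psi'(0)$ is positive, and $p\to k/2$ as $\varepsilon\to0$ by continuity of the zeros. The polynomial
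\[
F(z)=2z^k\big(\Psi(1/z)-1\big)
\]
has degree $k-1$, leading coefficient $2p$ and $F(0)=1$, and it has no zero in $\Re z\ge0$.

Consider the scheme with $C(s)=F(\theta s)$ and $\kappa=2p\,\theta^{k-1}$. With $z=\theta s$,
\[
\frac BC=1-\frac{G(z)}\theta,\qquad G(z)=z-\frac{2pz^k}{F(z)}=z-\frac{p}{\Psi(1/z)-1}.
\]
The function $G$ is holomorphic and bounded in $\Re z\ge0$. Since $|\Psi|>1$ implies $\Re\frac1{\Psi-1}>-\frac12$, we have $\Re G\le p/2$ on the imaginary axis, and hence in the half-plane. Moreover, by \eqref{series},
\[
\frac QC=1-\sum_{n=1}^{k-1}\frac{\theta^{-n}}{n(n+1)}\,\frac{z^n[F]_{k-1-n}(z)}{F(z)}=1+O(\theta^{-1})
\]
uniformly on $\D$ as $\theta\to\infty$. Thus $\psi=\arg(Q/C)$ and $\Im(B/C)$ are both $O(\theta^{-1})$. Uniformly in $x\ge0$ and $s\in\D$, we obtain
\[
\frac{|B+xA|}{|C|}\ge\Re\Big(e^{-i\psi}\frac BC\Big)+x\Big|\frac QC\Big|\Re s\ge1-\frac p{2\theta}-O(\theta^{-2}).
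\]
Take $\theta=(1+\varepsilon)p/(2(1-\eta))$. For $\eta$ close to $1$, the scheme is admissible and $\eta^*\ge\eta$. Therefore
\[
\limsup_{\eta\to1}(1-\eta)^{k-1}\kappa_k(\eta)\le2p\Big(\frac{(1+\varepsilon)p}2\Big)^{k-1}.
\]
As $\varepsilon\to0$, the right-hand side tends to $k(k/4)^{k-1}$. This proves \eqref{asym}.
\end{proof}

\begin{rem}
The splitting error is of size $\kappa\dt^k$, so the step needed for a given splitting error is proportional to $\kappa^{-1/k}$. In this measure, and in the limit $\eta\to1$, the iterated schemes lose less than a factor $4$ against the best possible scheme, whatever the order.
\end{rem}

\section{The Taylor schemes: fifth order and beyond}
We return to the schemes \eqref{taylor} of Huang and Shen. For an energy analysis of their multistep form up to order five, see \cite{LQTZ}.

\begin{theorem}\label{T5}
The Taylor schemes have the following properties.
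\begin{enumerate}
\item[(i)] For $2\le k\le5$ they are admissible for every $\beta\ge1$. Hence \eqref{err} holds with $e^n=\phi^n-u(t^n)$ under the optimal condition \eqref{cond}.
\item[(ii)] For $k=5$ and every $\beta\ge5$, $C$ is a uniform multiplier with constant $\frac{\beta-4}{\beta+4}$.
\item[(iii)] For $k\ge6$, $C$ is not a uniform multiplier for any $\beta>1$, and $\eta^*<1/(k-1)$ for every $\beta\ge1$. If $\beta>2$, then $\eta^*=0$ and the scheme is unstable even for $\cG=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
On $\partial\D$ we have $s+\bar s=s\bar s=:\sigma\in[0,4]$, so every symmetric polynomial in $s$ and $\bar s$ is a polynomial in $\sigma$. The identities in (i) and (ii) are obtained by expanding \eqref{ABC} and \eqref{taylor} in this way. We shall use that, for $p,q>0$,
\begin{equation}\label{max}
\max_{y\ge0}\,(py^j-qy^{j+1})=\frac{j^j\,p^{j+1}}{(j+1)^{j+1}\,q^j}.
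\end{equation}

\textbf{Part (i).} Let $b=\beta-1\ge0$. On $\partial\D$ we have $\Im(A\bar B)=J_k(\sigma)\Im s$, where
\begin{align*}
J_2&=1+\tfrac12(b+1)(2b+1)\sigma,\\
J_3&=1+\tfrac\sigma6+\tfrac1{12}(b+1)_2(3b^2+6b+2)\sigma^2,\\
J_4&=1+\tfrac\sigma6-\tfrac1{12}(b+2)n_4\sigma^2+\tfrac1{72}(b+1)_3\,d_4\sigma^3,\\
J_5&=1+\tfrac\sigma6+\tfrac{\sigma^2}{30}-\tfrac1{720}(b+2)_2\,n_5\sigma^3+\tfrac1{2880}(b+1)_4\,d_5\sigma^4,
\end{align*}
with
\begin{align*}
n_4&=b^3+5b^2+6b+1,&n_5&=10b^4+85b^3+230b^2+215b+42,\\
d_4&=2b^3+9b^2+11b+3,&d_5&=5b^4+40b^3+105b^2+100b+24.
\end{align*}
Comparing coefficients gives
\[
n_4\le d_4,\quad n_4\le(b+1)^2(b+3),\quad n_5\le\tfrac{11}5d_5,\quad(b+2)_2\,n_5\le10(b+1)^3(b+4)^3 .
\]
By \eqref{max},
\begin{align*}
J_4&\ge1-\frac49\,\frac{(b+2)n_4^3}{(b+1)^2(b+3)^2d_4^2}\ge\frac59,\\
J_5&\ge1-\frac3{320}\,\frac{(b+2)_2\,n_5^4}{(b+1)^3(b+4)^3d_5^3}\ge1-\frac3{32}\Big(\frac{11}5\Big)^3>0 .
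\end{align*}
Thus $J_k>0$ for $2\le k\le5$, and neither $Q$ nor $B+xA$ vanishes at a nonreal point of $\partial\D$. They are positive at $s=0$ and $s=2$, since they have constant term $1$ and nonnegative coefficients. By the argument principle, their numbers of zeros in $\D$ do not depend on $\beta\ge1$ or $x\ge0$. At $\beta=1$ we have $B=1$, and $Q$ has no zero in $\D$ because the classical BDF schemes are zero-stable. This proves (i).

\textbf{Part (ii).} The polynomial $C$ equals the polynomial $B$ with parameter $\beta+1$, so it has no zero in $\D$ by (i). It remains to check the boundary inequalities in Lemma \ref{L1}. First,
\[
\Re(A\bar C)=\sigma F(\sigma),\qquad F(\sigma)=1-\tfrac\sigma{12}-a_2\sigma^2-a_3\sigma^3+a_4\sigma^4,
\]
where
\begin{align*}
720a_2&=15\beta^4+110\beta^3+255\beta^2+196\beta+30,\\
1440a_3&=5\beta^6+50\beta^5+160\beta^4+128\beta^3-225\beta^2-382\beta-120,\\
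5760a_4&=5\beta^8+70\beta^7+390\beta^6+1090\beta^5+1539\beta^4+820\beta^3-350\beta^2-540\beta-144 .
\end{align*}
(In the notation of \cite[Section 6]{HS}, $360F(\sigma)=f_5(1-\sigma/2)$.) Let $Z=\beta(\beta+4)\ge45$. Expanding the powers of $Z$ shows that $a_2\le Z^2/45$, $a_3\le Z^3/288$ and $a_4\ge Z^4/1440$ for $\beta\ge5$. With $y=Z\sigma$,
\[
1440F\ge y^4-5y^3-32y^2-4y+1440=\big(y^2-\tfrac52y-24\big)^2+\tfrac{39}4y^2-124y+864 .
\]
The last three terms form a quadratic with negative discriminant, so $F>0$.

Next,
\begin{align*}
|C|^2&=1-\tfrac{(\beta)_4}{72}(\beta+2)(\beta+4)\sigma^3+\tfrac{(\beta)_4}{576}(\beta+1)_4\,\sigma^4,\\
\Re(B\bar C)&=1-\tfrac\sigma2-\tfrac{(\beta)_4}{144}(2\beta^2+6\beta+1)\sigma^3+\tfrac{(\beta)_4}{576}(\beta+1)_2(\beta^2+3\beta-2)\sigma^4 .
\end{align*}
Let $h=\Re(B\bar C)-\frac{\beta-4}{\beta+4}|C|^2$ and $\nu=(\beta+1)(\beta+2)\ge42$, and now put $y=\nu\sigma$. Since $(\beta)_4=\nu(\nu-2)$,
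\[
\frac{288\nu^2}{\nu-2}\,h=(2\beta+5)y^4-(20\beta+34)y^3-\frac{144\nu}{\nu-2}\,y+\frac{2304\,\nu^2}{(\nu-2)(\beta+4)} .
\]
Here $\frac{144\nu}{\nu-2}y\le152y\le1.1y^3+700$. Also, the tangent line to $8/x$ at $x=10$ gives
\[
\frac{\nu^2}{(\nu-2)(\beta+4)}\ge\frac{\nu+2}{\beta+4}=\beta-1+\frac8{\beta+4}\ge0.92\beta+0.28 .
\]
Hence
\[
\frac{288\nu^2}{\nu-2}\,h\ge(\beta-5)(2y^4-20y^3+2119)+(15y^4-135.1y^3+10543).
\]
By \eqref{max}, $20y^3-2y^4<2110$ and $135.1y^3-15y^4<10411$. So $h>0$, which proves (ii).

\textbf{Part (iii).} Write $P_m^b=[(1-s)^{-b}]_m$, so that $C=P_{k-1}^\beta$ and $B=P_{k-1}^{\beta-1}$. We claim that $P_m^b$ has a zero in the interior of $\D$ whenever $m\ge5$ and $b>1$.

For $m=5$, put $\lambda=2b+5>7$. Then $(1+w)^5P_5^b\big(\frac2{1+w}\big)=\sum_{j=0}^5p_jw^{5-j}$, with
\begin{gather*}
p_0=1,\qquad p_1=\lambda,\qquad p_2=\frac{\lambda^2-5}2,\qquad p_3=\frac{\lambda(\lambda^2-13)}6,\\
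p_4=\frac{\lambda^4-22\lambda^2+45}{24},\qquad p_5=\frac{\lambda(\lambda^4-30\lambda^2+149)}{120}.
\end{gather*}
The fourth Hurwitz determinant of this polynomial is
\[
(p_1p_2-p_3)(p_3p_4-p_2p_5)-(p_1p_4-p_5)^2=-\frac{\lambda^2(\lambda^2-1)^2(\lambda^2-9)(\lambda^2-49)}{5400}<0 .
\]
By the Routh--Hurwitz criterion and continuity, it would be nonnegative if all zeros lay in $\Re w\le0$. This proves the claim for $m=5$. The polynomials
\[
\tilde P_m(\zeta)=\zeta^mP_m^b(1-1/\zeta)=\sum_{j=0}^m\frac{(b)_j}{j!}(\zeta-1)^j\zeta^{m-j}
\]
satisfy $\tilde P_m'=(m+b)\tilde P_{m-1}$. Since $\tilde P_5$ has a zero in $|\zeta|>1$, the Gauss--Lucas theorem shows that every $\tilde P_m$ with $m\ge5$ has one. The claim follows.

Now let $k\ge6$. For $\beta>1$, $C$ has a zero inside $\D$. By \eqref{ABC} this zero is a pole of $B/C$, so \eqref{mult} fails. For $\beta>2$, $B$ has a zero inside $\D$. There $(1-s)C=-\kappa s^k\ne0$, so $\eta^*=0$. Moreover, $B+xA$ has a nearby zero for small $x>0$, and the example in Proposition \ref{P1} applies with $\delta=0$.

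Finally, let $1\le\beta\le2$. By \eqref{thr}, $\eta^*\le B(2)/C(2)=2^k\kappa/C(2)-1$. This quantity increases with $\beta$, because each ratio $(\beta)_j/(\beta)_{k-1}$ with $j<k-1$ decreases. Its value at $\beta=2$ is
\[
\frac{2^k-1}{(k-1)2^k+1}<\frac1{k-1}.\qedhere
\]
\end{proof}

\begin{rem}
The numerical study in \cite[Section 6]{HS} uses the constant $\frac{\beta-1}{\beta+15}$, which is smaller than $\frac{\beta-4}{\beta+4}$ for $\beta>7$. It also suggests that the fifth-order multiplier inequalities fail for some $\beta>100$. Part (ii) shows that they hold for all such $\beta$.
\end{rem}

\section{Concluding remarks}
The uniform multiplier of Huang and Shen works for their Taylor schemes up to order five and no further. With iterated linear extrapolation it works at every order, for the same number of steps and one linear solve per step, and it gives the exact stability threshold. Hence there is no order barrier for IMEX multistep schemes anywhere in the range $\gamma<1$. There is instead an accuracy barrier, whose sharp asymptotic form is \eqref{asym}.

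Two questions are left open. We have not determined $\kappa_k(\eta)$ exactly for fixed $\eta<1$. Nor have we decided which Taylor schemes with $k\ge6$ and $1<\beta\le2$ are admissible, although Theorem \ref{T5} shows that all their thresholds are below $1/(k-1)$.

\end{document}
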